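\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\from}{\colon}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Int}{\operatorname{int}}

\title[Conjugacy Distinguished Cosets via Ping-Pong]{Conjugacy Distinguished Cosets via Ping-Pong and Retractions}
\author{Claude}
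\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a finite-volume hyperbolic $3$-manifold. Futer, Hamilton, and Hoffman proved that every coset of an abelian subgroup of $\Gamma$ is \emph{conjugacy distinguished}: its conjugates together form a profinitely closed set. We give a short proof, which treats loxodromic and parabolic subgroups at once and uses no number theory, traces, or Dehn filling. The coset is cut into finitely many pieces, each of which is handled either by conjugacy separability or by a virtual retraction onto a free product. The same decomposition gives a short proof of their second theorem, which distinguishes loxodromic cosets from maximal parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

Finite quotients have long served to settle decision problems in infinite groups. Mal'cev \cite{Malcev} observed that a finitely presented group has solvable conjugacy problem as soon as non-conjugate elements can always be told apart in some finite quotient. Properties of this kind are most easily expressed in topological language.

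\begin{dfn}
Give a group $G$ its \emph{profinite topology}, in which the finite-index normal subgroups form a neighborhood basis at the identity. For $S \subset G$, write $S^G = \bigcup_{x \in G} xSx^{-1}$.
\begin{enumerate}[\:\:$(1)$]
\item The set $S$ is \emph{conjugacy distinguished} if $S^G$ is closed.
\item The group $G$ is \emph{conjugacy separable} if each one-element subset is conjugacy distinguished.
\item A subgroup $F \le G$ is a \emph{virtual retract} if there are a finite-index subgroup $V \le G$ containing $F$ and a homomorphism $V \to F$ that is the identity on $F$.
\end{enumerate}
\end{dfn}

Throughout, $M = \Hth/\Gamma$ is a finite-volume hyperbolic $3$-manifold. As in \cite{FHH26}, this means that $\Gamma$ is a torsion-free lattice in $\PSL(2,\C)$.

Agol \cite{Agol} and Wise \cite{Wise} showed that $\Gamma$ is virtually compact special. Two standard consequences are that $\Gamma$ is conjugacy separable \cite{Minasyan, HWZ} and that its geometrically finite subgroups are virtual retracts \cite{Haglund, CDW}. Finitely generated subgroups are known to be conjugacy distinguished in virtually free groups and limit groups, by Ribes and Zalesskii \cite{RZ}, and in $\Gamma$, by Chagas and Zalesskii; see \cite[Section 1]{FHH26} for this history. Cosets entered the subject through the work of Futer, Hamilton, and Hoffman on geometric triangulations of finite covers \cite{FHH22}.

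\subsection{Main results}
Our purpose is to give a short proof of the main theorem of their recent paper.

\begin{thm}[{\cite[Theorem 1.1]{FHH26}}]
\label{Thm:Main}
For every abelian subgroup $H \le \Gamma$ and every $g \in \Gamma$, the coset $gH$ is conjugacy distinguished in $\Gamma$.
\end{thm}

Their second theorem replaces the single element to be kept away from $gH$ by an entire cusp subgroup. The following term covers both situations.

\begin{dfn}
Subsets $S, T \subset G$ are \emph{conjugacy separated} if $SN \cap T^G = \emptyset$ for some finite-index normal subgroup $N \lhd G$. This says that no element of $S$ becomes conjugate to an element of $T$ in $G/N$.
\end{dfn}

Thus $S$ is conjugacy distinguished exactly when it is conjugacy separated from $\{\gamma\}$ for each $\gamma \notin S^G$. By intersecting normal subgroups, we see that a finite union of sets conjugacy separated from $T$ is again conjugacy separated from $T$.

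\begin{thm}[{\cite[Theorem 1.2]{FHH26}}]
\label{Thm:Second}
Suppose that $H \le \Gamma$ is loxodromic, $K \le \Gamma$ is maximal parabolic, and $g \in \Gamma$ satisfies $gH \cap K^\Gamma = \emptyset$. Then $gH$ and $K$ are conjugacy separated.
\end{thm}

Our argument also recovers the analogous theorem of \cite{FHH22}, in which $H$ is maximal parabolic, and removes its hypothesis that $H$ and $K$ belong to different cusps. See Proposition~\ref{Prop:TwoAbelian}.

\subsection{Proof strategy}
The proof of Theorem~\ref{Thm:Main} in \cite{FHH26} obstructs conjugacy by traces. It combines conjugacy separability with Kummer theory, the Tchebotarev density theorem, and negatively curved Dehn fillings, and it branches according to the type of $H$ and the arithmetic of the solutions to a trace equation.

We use a homomorphism in place of the trace. Suppose that a finite-index subgroup $V$ retracts onto an abelian group $A$, by a map $\rho$ that kills an element $f$. Then $\rho(fa) = a$, so the only member of $fA$ that can be conjugate in $V$ to a given element $v$ is $f\rho(v)$. With just one candidate to test, conjugacy separability shows that $fA$ is conjugacy distinguished (Lemma~\ref{Lem:Retract}).

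Such a retraction exists whenever $A$ and $f$ generate a geometrically finite free product. In Section~\ref{Sec:PingPong}, we show that if $g$ does not centralize $H$, then this holds for $f = gh$ and $A \le H$, provided that $hA$ and $A \setminus \{1\}$ avoid one fixed finite set $E$. In Section~\ref{Sec:Main}, we choose $A$ of finite index in $H$ and cut $gH$ into cosets of $A$. Those that meet $gE$ are handled by conjugacy separability, and the rest by retractions.

The only outside results needed for Theorem~\ref{Thm:Main} are the Klein--Maskit combination theorem and the two consequences of virtual specialness named above. The first of these consequences is the case $H = \{1\}$ of the theorem, and is also assumed in \cite{FHH26}. The second is not invoked there; here it replaces all of the arithmetic and Dehn filling, as well as the appeal to Chagas and Zalesskii. One degenerate case of Theorem~\ref{Thm:Second} uses, in addition, a congruence quotient.

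Several ideas have earlier sources. Lemma~\ref{Lem:Retract} adapts to cosets the argument by which Ribes and Zalesskii show that virtual retracts are conjugacy distinguished \cite[Lemma 6]{RZ}. Wilton \cite{Wilton} used virtual retractions to prove conjugacy separability. Passing to deep subgroups in order to play ping-pong is a familiar device, as in Gitik's work \cite{Gitik}, and the uniform behavior of the long elements of a loxodromic coset appears, for another purpose, in \cite[Lemma 2.3]{FHH26}.

\section{Ping-pong and Schottky cosets}
\label{Sec:PingPong}

In this section, we find free products by looking at the action of $\Gamma$ on $S^2 = \partial \Hth$. A \emph{disk} is the closure of one side of a Jordan curve; it need not be round. We use the simplest case of the second Klein--Maskit combination theorem, in which the edge group is trivial.

\begin{thm}[{Klein--Maskit \cite[Theorem VII.E.5]{Maskit}}]
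\label{Thm:KleinMaskit}
Let $A$ be a geometrically finite Kleinian group. Let $D_+, D_-$ be disks in its domain of discontinuity such that the disks $aD_+, aD_-$, for $a \in A$, are pairwise disjoint. If $f \in \PSL(2,\C)$ maps $S^2 \setminus D_-$ onto $\Int D_+$, then $\langle A, f \rangle$ is a geometrically finite Kleinian group, and is the free product $A * \langle f \rangle$.
\end{thm}

The free product comes from ping-pong: nontrivial elements of $A$ move $D_+ \cup D_-$ into its complement, and nonzero powers of $f$ move the complement back in. See \cite[Theorem B]{TW} for a recent treatment.

\begin{dfn}
Let $A \le \Gamma$ be abelian and let $1 \neq f \in \Gamma$. If $\langle A, f \rangle = A * \langle f \rangle$ and this group is geometrically finite, we call $fA$ a \emph{Schottky coset}. Whenever we write a Schottky coset as $fA$, the representative $f$ is understood to have this property.
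\end{dfn}

We recall some elementary facts. Point stabilizers for the action of $\Gamma$ on $S^2$ are abelian. A nontrivial abelian subgroup $H \le \Gamma$ is geometrically finite, and is isomorphic to $\Z$ or $\Z^2$. Its nontrivial elements all have the same fixed set $\Lambda$, consisting of one or two points, and $H$ acts properly discontinuously on $S^2 \setminus \Lambda$.

\begin{prop}
\label{Prop:Schottky}
Let $H \le \Gamma$ be abelian, and suppose that $\langle g, H \rangle$ is non-abelian. Then there is a finite set $E \subset H$ with the following property. If $A \le H$ and $h \in H$ satisfy
\[
A \cap E \subset \{1\} \qquad \text{and} \qquad hA \cap E = \emptyset,
\]
then $(gh)A$ is a Schottky coset.
\end{prop}

\begin{proof}
Let $\Lambda$ be the fixed set of $H$. We first note that $g\Lambda \cap \Lambda = \emptyset$. Otherwise, $H$ and $gHg^{-1}$ lie in a common point stabilizer, so $g\Lambda = \Lambda$. A M\"obius transformation that swaps two points has order two, so $g$ fixes $\Lambda$ pointwise, making $\langle g, H \rangle$ abelian.

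Choose a disk $D$ that misses $\Lambda$ and contains $g\Lambda$ in its interior. Then the disk $D' = S^2 \setminus g^{-1}(\Int D)$ also misses $\Lambda$. By proper discontinuity, the set
\[
E = \{ x \in H \mid x(D \cup D') \text{ meets } D \cup D' \}
\]
is finite. Given $A$ and $h$ as in the statement, put $D_+ = D$ and $D_- = h^{-1}D'$. Then $gh$ maps $S^2 \setminus D_-$ onto $\Int D_+$. Since $A \cap E \subset \{1\}$, the $A$-translates of $D_+$ are pairwise disjoint; as $h$ commutes with $A$, so are those of $D_-$. Finally, for each $a \in A$ we have $ha \notin E$, hence
\[
aD_+ \cap D_- = h^{-1}(haD \cap D') = \emptyset.
\]
Thus Theorem~\ref{Thm:KleinMaskit} applies with $f = gh$.
\end{proof}

\section{Algebraic preliminaries}
\label{Sec:Algebra}

We begin with the two consequences of the theorems of Agol \cite{Agol} and Wise \cite{Wise} that we need.

\begin{thm}
\label{Thm:Special}
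Let $\Gamma$ be a torsion-free lattice in $\PSL(2,\C)$.
\begin{enumerate}[\:\:$(1)$]
\item $\Gamma$ is conjugacy separable, and in particular residually finite.
\item Every geometrically finite subgroup of $\Gamma$, including every abelian subgroup, is a virtual retract.
\end{enumerate}
\end{thm}

For (1), see Minasyan \cite{Minasyan} and Hamilton--Wilton--Zalesskii \cite{HWZ}. For (2), see Haglund \cite{Haglund} and Chesebro--DeBlois--Wilton \cite[Theorem 1.3]{CDW}; this formulation is recorded in \cite[Theorem 2.9]{Sun}.

The next lemma turns a retraction into a conjugacy distinguished coset.

\begin{lem}
\label{Lem:Retract}
Let $G$ be conjugacy separable, let $V \le G$ have finite index, and let $\rho \from V \to A$ be a retraction onto a finitely generated abelian subgroup. If $f \in \ker \rho$ and $S$ is a coset in $A$ of a subgroup of $A$, then $fS$ is conjugacy distinguished in $G$.
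\end{lem}

\begin{proof}
Consider the set
\[
Z = \{ v \in V \mid \rho(v) \in S, \text{ and $v$ is conjugate in $G$ to } f\rho(v) \}.
\]
If $v$ is conjugate in $V$ to $fs$, where $s \in S$, then $\rho(v) = s$, because $A$ is abelian. Hence $(fS)^V \subset Z \subset (fS)^G$. It follows that $(fS)^G$ is the union of the finitely many sets $tZt^{-1}$, where $t$ runs over representatives of $G/V$. So it suffices to check that $Z$ is closed.

The subgroup $V$ is closed in $G$, its profinite topology is the induced one, and homomorphisms are profinitely continuous. Since $S$ is closed in the finitely generated abelian group $A$, the condition $\rho(v) \in S$ is closed. By conjugacy separability, the conjugate pairs form a closed subset of $G \times G$. The second condition defining $Z$ says that the continuous map $v \mapsto (v, f\rho(v))$ lands in this subset, so it is closed as well.
\end{proof}

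The following Zsigmondy-type theorem plays no role in the proof of Theorem~\ref{Thm:Main}. It is needed only for the commuting case of Theorem~\ref{Thm:Second}.

\begin{thm}[{Hamilton \cite[Corollary 2.5]{Hamilton}}]
\label{Thm:Order}
Let $R$ be a finitely generated subring of a number field, and let $\lambda \in R$ be neither zero nor a root of unity. Every sufficiently large integer occurs as the multiplicative order of $\eta(\lambda)$, for some ring homomorphism $\eta$ from $R$ to a finite field.
\end{thm}

\section{Proof of the Main Results}
\label{Sec:Main}

Both theorems rest on the same decomposition of $gH$.

\begin{lem}
\label{Lem:Decompose}
Let $H \le \Gamma$ be abelian, with $\langle g, H \rangle$ non-abelian. Let $T \subset \Gamma$ be a conjugacy distinguished set such that $gH \cap T^\Gamma = \emptyset$. Then $gH$ is a finite union of cosets, each of which is either Schottky or conjugacy separated from $T$.
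\end{lem}

\begin{proof}
Let $E$ be given by Proposition~\ref{Prop:Schottky}. The finite set $gE$ misses the closed set $T^\Gamma$, and $\Gamma$ is residually finite. So there is a finite-index normal subgroup $N \lhd \Gamma$ with
\[
gEN \cap T^\Gamma = \emptyset \qquad \text{and} \qquad N \cap E \subset \{1\}.
\]
Set $A = H \cap N$. Then $gH$ is a finite union of cosets $ghA$, with $h \in H$. If $hA$ meets $E$, then $ghAN \subset gEN$, so $ghA$ is conjugacy separated from $T$. If not, then $ghA$ is Schottky by Proposition~\ref{Prop:Schottky}.
\end{proof}

\begin{named}{Theorem~\ref{Thm:Main}}
For every abelian subgroup $H \le \Gamma$ and every $g \in \Gamma$, the coset $gH$ is conjugacy distinguished in $\Gamma$.
\end{named}

\begin{proof}
\emph{Case 1:} $\langle g, H \rangle$ is abelian. This subgroup is a virtual retract by Theorem~\ref{Thm:Special}. Apply Lemma~\ref{Lem:Retract} with $A = \langle g, H \rangle$, $f = 1$, and $S = gH$.

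\medskip
\noindent
\emph{Case 2:} $\langle g, H \rangle$ is non-abelian. Fix $\gamma \notin (gH)^\Gamma$. The set $T = \{\gamma\}$ is conjugacy distinguished by Theorem~\ref{Thm:Special}. By Lemma~\ref{Lem:Decompose}, it suffices to show that each Schottky coset $fA \subset gH$ is conjugacy separated from $\{\gamma\}$.

By Theorem~\ref{Thm:Special}, some finite-index subgroup $V \le \Gamma$ retracts onto $A * \langle f \rangle$. Killing $f$ gives a retraction $\rho \from V \to A$ with $\rho(f) = 1$. By Lemma~\ref{Lem:Retract}, with $S = A$, the coset $fA$ is conjugacy distinguished. As $\gamma \notin (fA)^\Gamma$, we are done.
\end{proof}

To separate a Schottky coset from an abelian subgroup, we also keep track of the exponent sum of $f$.

\begin{prop}
\label{Prop:TwoAbelian}
Let $H, K \le \Gamma$ be abelian, with $\langle g, H \rangle$ non-abelian. If $gH \cap K^\Gamma = \emptyset$, then $gH$ and $K$ are conjugacy separated.
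\end{prop}

\begin{proof}
By Theorem~\ref{Thm:Main}, $K$ is conjugacy distinguished. By Lemma~\ref{Lem:Decompose}, it suffices to treat a Schottky coset $fA \subset gH$. Let $r \from V \to A * \langle f \rangle$ be a retraction from a finite-index subgroup of $\Gamma$. Composing $r$ with abelianization gives
\[
\theta \from V \to \Z \times A, \qquad \theta(fa) = (1,a) \quad \text{for } a \in A.
\]
Write $\Gamma = Vt_1 \cup \dots \cup Vt_\ell$ and $K_i = V \cap t_i K t_i^{-1}$. Every element of $V \cap K^\Gamma$ is conjugate in $V$ into some $K_i$.

Let $e_i\Z$, with $e_i \geq 0$, be the projection of $\theta(K_i)$ to $\Z$. By the Kurosh subgroup theorem, the abelian group $r(K_i)$ is either cyclic or conjugate into $A$. Hence, whenever $e_i = 1$, the group $\theta(K_i)$ is generated by one element $(1,a_i)$. The finitely many elements $fa_i$ lie outside the closed set $K^\Gamma$, so there is a finite-index subgroup $N_0 \lhd \Gamma$ such that each $fa_iN_0$ misses $K^\Gamma$.

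Let $m \geq 2$ be a common multiple of $[\Gamma : N_0]$ and the nonzero $e_i$. Let $\theta_m \from V \to \Z/m\Z \times A/A^m$ be the reduction of $\theta$, and choose a finite-index subgroup $N \lhd \Gamma$ inside $N_0 \cap \ker \theta_m$. We claim that $fAN$ misses $K^\Gamma$.

Suppose that $x \in faN \cap K^\Gamma$, where $a \in A$. Then $x \in V$, so for some $i$,
\[
(1, aA^m) = \theta_m(x) \in \theta_m(K_i).
\]
The first coordinate shows that $e_i$ is invertible modulo $m$, which forces $e_i = 1$. Thus $(1, aA^m)$ is the $j$-th power of $(1, a_iA^m)$ for some $j$, necessarily with $j \equiv 1 \pmod m$. Therefore $a \in a_iA^m \subset a_iN_0$. But then $x \in fa_iN_0$, contrary to the choice of $N_0$.
\end{proof}

If $H$ is maximal parabolic and $gH \cap K^\Gamma = \emptyset$, then $g \notin H$, so $\langle g, H \rangle$ is non-abelian. Proposition~\ref{Prop:TwoAbelian} therefore contains the separation theorem of \cite{FHH22}. For loxodromic $H$, one further case remains.

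\begin{named}{Theorem~\ref{Thm:Second}}
Suppose that $H \le \Gamma$ is loxodromic, $K \le \Gamma$ is maximal parabolic, and $g \in \Gamma$ satisfies $gH \cap K^\Gamma = \emptyset$. Then $gH$ and $K$ are conjugacy separated.
\end{named}

\begin{proof}
By Proposition~\ref{Prop:TwoAbelian}, we may assume that $\langle g, H \rangle$ is abelian. It is then generated by a loxodromic element $b$, and $H = \langle b^m \rangle$ for some $m \geq 1$. Since $1 \in K$, we have $g \notin H$. So every element of $gH$ has the form $b^n$ with $m \nmid n$.

After conjugation, the preimage of $\Gamma$ in $\SL(2,\C)$ lies in $\SL(2,R)$, for a finitely generated subring $R$ of a number field \cite[Sections 3.1--3.2]{MR}. Enlarge $R$ to contain the eigenvalues $\lambda^{\pm 1}$ of a lift of $b$, and note that $|\lambda| \neq 1$. By Theorem~\ref{Thm:Order}, there is a homomorphism $\eta$ from $R$ to a finite field $\F$ such that $2m$ divides the order of $\eta(\lambda)$. It induces $\varphi \from \Gamma \to \SL(2,\F)/\{\pm I\}$.

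Suppose that $\varphi(b^n)$ is conjugate into $\varphi(K)$. Comparing traces, $\mu = \eta(\lambda)^n$ satisfies $\mu + \mu^{-1} = \pm 2$. Hence $\mu^2 = 1$, so $m \mid n$ and $b^n \notin gH$. Thus $\ker \varphi$ is the required normal subgroup.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{CDW}
E.~Chesebro, J.~DeBlois, and H.~Wilton, \emph{Some virtually special hyperbolic $3$-manifold groups}, Comment. Math. Helv. \textbf{87} (2012), 727--787.

\bibitem{FHH22}
D.~Futer, E.~Hamilton, and N.~R. Hoffman, \emph{Infinitely many virtual geometric triangulations}, J. Topol. \textbf{15} (2022), 2352--2388.

\bibitem{FHH26}
D.~Futer, E.~Hamilton, and N.~R. Hoffman, \emph{Conjugacy distinguished cosets in hyperbolic $3$-manifold groups}, arXiv:2606.25289 (2026).

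\bibitem{Gitik}
R.~Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra \textbf{217} (1999), 65--72.

\bibitem{Haglund}
F.~Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata \textbf{135} (2008), 167--209.

\bibitem{Hamilton}
E.~Hamilton, \emph{Finite quotients of rings and applications to subgroup separability of linear groups}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1995--2006.

\bibitem{HWZ}
E.~Hamilton, H.~Wilton, and P.~A. Zalesskii, \emph{Separability of double cosets and conjugacy classes in $3$-manifold groups}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 269--288.

\bibitem{MR}
C.~Maclachlan and A.~W. Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Graduate Texts in Mathematics, vol.~219, Springer, 2003.

\bibitem{Malcev}
A.~I. Mal'cev, \emph{On homomorphisms onto finite groups}, Ivanov. Gos. Ped. Inst. Uchen. Zap. \textbf{18} (1958), 49--60.

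\bibitem{Maskit}
B.~Maskit, \emph{Kleinian groups}, Grundlehren der mathematischen Wissenschaften, vol.~287, Springer, 1988.

\bibitem{Minasyan}
A.~Minasyan, \emph{Hereditary conjugacy separability of right angled Artin groups and its applications}, Groups Geom. Dyn. \textbf{6} (2012), 335--388.

\bibitem{RZ}
L.~Ribes and P.~A. Zalesskii, \emph{Conjugacy distinguished subgroups}, J. Group Theory \textbf{19} (2016); arXiv:1504.02982.

\bibitem{Sun}
H.~Sun, \emph{Geometrically finite amalgamations of hyperbolic $3$-manifold groups are not LERF}, arXiv:1705.03498.

\bibitem{TW}
A.~Traaseth and T.~Weisman, \emph{Combination theorems for geometrically finite convergence groups}, arXiv:2305.08011.

\bibitem{Wilton}
H.~Wilton, \emph{Virtual retractions, conjugacy separability and omnipotence}, J. Algebra \textbf{323} (2010), 323--335.

\bibitem{Wise}
D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies, vol.~209, Princeton University Press, 2021.

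\end{thebibliography}

\end{document}
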